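\documentclass[10pt,pra,reprint,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Permanently self-trapped matter wave in a two-color ring cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the light that a Bose-Einstein condensate scatters into a
lossy ring cavity can hold it together forever, with no external lattice and
no contact interaction. Within the mean-field theory, one pump laser never
can. We prove that a strong pump together with a second one, which may be
exponentially weaker, supports an exact and exponentially localized steady
state. We find the necessary and sufficient condition on the ratio of the two
wave numbers, and almost every ratio meets it. Without the dispersive cavity
shift we also control the full dissipative dynamics. Every wave packet then
spreads under a single pump, whereas the trapping time of a perturbed
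two-color state diverges as the perturbation vanishes. For suitable rational
ratios $p/q$, the trapping time is at least exponential in $q$ times the
pumping strength.
\end{abstract}
\maketitle

\section{Introduction}

A wave that digs its own potential well can resist dispersion. In an atomic
Bose-Einstein condensate (BEC) the well usually comes from attractive
collisions, which give bright solitons \cite{Strecker,Khaykovich}. It can
also come from light, since atoms in a cavity shape the optical potential in
which they move \cite{Review}. A ring cavity is special in that its mirrors
do not fix the position of this potential. It therefore supports supersolids
\cite{Mivehvar2018,Schuster}, whose motion is damped by the photon loss
\cite{Gietka}.

Qin and Zhou \cite{Qin2020} found, variationally and numerically, that a
transversely pumped ring cavity can trap the whole BEC in one well of its own
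lattice. Their wave packets spread at weak pumping and last a long time at
strong pumping. In later work they studied collisions \cite{Qin2021},
described these packets as non-solitons, and obtained gap solitons
numerically by adding a contact interaction \cite{Qin2022}. Droplets have
been predicted with many cavity modes \cite{Karpov}, including a ring pumped
at several frequencies \cite{Masalaeva}. Another route is localization in a
quasiperiodic lattice \cite{AA,Roati}. It has been studied for cavity modes
incommensurate with an external lattice \cite{Zhou2011,Rojan}, most recently
in references \cite{Gil,Wang}, and for crossed linear cavities
\cite{Mivehvar2019}. In these quasiperiodic setups the localized states are
found numerically, and the external lattice or the mirrors determine where
they can sit.

Here we combine quasiperiodic localization with the translation symmetry of
the ring, by adding one weak pump of another color to the system of reference
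\cite{Qin2020}. The BEC then builds two lattices, whose minima coincide at
its own position and nowhere else. Every other well is detuned. Some distant
wells are detuned by arbitrarily little, but we prove that tunneling to them
is weaker still. The result is a self-trapped state of infinite lifetime,
with the cavity loss and the dispersive shift kept exactly. To our knowledge,
no exact self-trapped state of a ring cavity held by the light alone has been
established before. We also determine exactly which wave-number ratios allow
it. All the results are analytical.

Section \ref{sec:model} sets up the model, and section \ref{sec:trap}
settles the existence of self-trapped states. Section \ref{sec:dyn} treats
their friction, spreading and lifetime. Section \ref{sec:comp} relates the
results to earlier theories, and section \ref{sec:sum} concludes.

\section{Model\label{sec:model}}

A one-dimensional BEC lies along the axis of a ring cavity. Two transverse
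pumps $j=1,2$ are each tuned near a different pair of counter-propagating
modes. Their frequencies are far apart, so the beat terms between the colors
are dropped, as in reference \cite{Masalaeva}. We use units in which $\hbar$,
the atomic mass and the wave number $k_1$ equal one, and we write
$k_2=\beta$. With $\int|\psi|^2dx=1$ on the infinite line, the mean-field
equations are
\begin{align}
i\partial_t\alpha_{j\pm}={}&(-\Delta_j+U_j-i\kappa_j)\alpha_{j\pm}\nonumber\\
&+U_jN_{j,\pm2}\,\alpha_{j\mp}+\eta_jN_{j,\pm1},\label{eq:cav}\\
i\partial_t\psi={}&\left[-\tfrac12\partial_x^2+\mathcal V_1+\mathcal V_2
\right]\psi,\label{eq:atom}
\end{align}
where $N_{j,m}=\int|\psi|^2e^{-imk_jx}dx$ and
\begin{align*}
\mathcal V_j={}&U_j\left|\alpha_{j+}e^{ik_jx}+\alpha_{j-}e^{-ik_jx}\right|^2\\
&+2\eta_j\,\mathrm{Re}\left(\alpha_{j+}e^{ik_jx}+\alpha_{j-}e^{-ik_jx}\right).
\end{align*}
Here $\eta_j$ is the pumping strength, $\Delta_j$ the detuning, $U_j$ the
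dispersive shift and $\kappa_j>0$ the loss rate. Omitting color 2 gives the
model of references \cite{Mivehvar2018,Qin2020}. By a self-trapped state we
mean a solution $\psi=\varphi(x)e^{-i\mu t}$ with constant fields and
normalizable $\varphi$.

For an even density, $n_j=N_{j,\pm1}$ and $n_j'=N_{j,\pm2}$ are real.
Equation (\ref{eq:cav}) then has the steady solution
\[
\alpha_{j\pm}=-\frac{\eta_jn_j}{D_j-i\kappa_j},\qquad
D_j=-\Delta_j+U_j(1+n_j').
\]
Up to a constant, this gives $\mathcal V_j=\eta_j^2w_j(k_jx)$, with
\begin{gather}
w_j(y)=\tfrac12\omega_j^2\sin^2y+\tfrac12a_j(1-\cos y)^2,\label{eq:w}\\
\omega_j^2=\frac{4n_j(D_j-2U_jn_j)}{D_j^2+\kappa_j^2},\quad
a_j=\frac{4n_jD_j}{D_j^2+\kappa_j^2}.\label{eq:coef}
\end{gather}
For the existence result we take red-detuned pumps,
\begin{equation}
\Delta_1,\Delta_2<0,\qquad\Delta_1\le2U_1,\qquad\Delta_2<2U_2.\label{eq:red}
\end{equation}
This includes the values $\Delta_1=-1$ and $U_1=-0.5$ of reference
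\cite{Qin2020}.

Below, $\|\cdot\|$ is the $L^2$ or $\ell^2$ norm, and $|\theta|$ is the
distance of a phase $\theta$ from $2\pi\mathbb Z$. The positive constants $c$
and $C$ may change from line to line. They may depend on $\Delta_j$, $U_j$,
$\kappa_j$ and an upper bound for $\beta$, but not on the pumping strengths.

\section{Self-Trapped Matter Wave\label{sec:trap}}

Self-trapping is decided by whether there is a finite $\Lambda\ge0$ such that
\begin{equation}
2|\sin\pi\beta m|\ge e^{-\Lambda m}\qquad(m=1,2,\dots).\label{eq:arith}
\end{equation}
This holds for almost every $\beta$ and for every algebraic irrational. Our
main result has two parts.

\emph{(I) With a single pump, or if (\ref{eq:arith}) fails for every
$\Lambda$, there is no self-trapped state for any parameters.}

\emph{(II) Let (\ref{eq:red}) and (\ref{eq:arith}) hold. There are $c_0>0$
and a threshold $\eta_*$, the latter depending also on $\Lambda$, such that
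for all}
\begin{equation}
\eta_1\ge\eta_*,\qquad e^{-c_0\eta_1}\le\eta_2\le c_0\eta_1,\label{eq:range}
\end{equation}
\emph{equations (\ref{eq:cav}) and (\ref{eq:atom}) have an even, positive
self-trapped state with}
\begin{equation}
\varphi(x)\le C\eta_1^5e^{-c\eta_1\lfloor|x|/2\pi\rfloor},\qquad
\|x\varphi\|^2\le\frac C{\eta_1}.\label{eq:decay}
\end{equation}
By translation symmetry this state can be centered anywhere.

Statement (I) follows from known spectral theory. A self-trapped state is an
$L^2$ eigenfunction in the potential $\mathcal V=\mathcal V_1+\mathcal V_2$.
For one pump or rational $\beta$ this potential is periodic, so it has no
such eigenfunction \cite{RS}. In the remaining case there are fractions $p/q$
with $|\beta-p/q|\le e^{-\Lambda q}$ and $\Lambda,q\to\infty$. Replacing
$\beta$ by $p/q$ gives uniformly bounded potentials $\mathcal V^{(q)}$ of
period $T=2\pi q$, such that
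$e^{CT}\sup_{|x|\le2T}|\mathcal V-\mathcal V^{(q)}|\to0$ for every $C$.
Gordon's theorem \cite{Gordon} states that such a $\mathcal V$ has no
eigenvalues.

We prove (II) in four steps. The first three concern the linear operators
\[
H_\theta=-\tfrac12\partial_x^2+\lambda^2w_1(x)+\nu w_2(\beta x+\theta),
\]
and the fourth imposes self-consistency with $\lambda=\eta_1$ and
$\nu=\eta_2^2$. We assume that $\lambda$ is large, that $\nu/\lambda^2$ is
below a small constant, and that
\begin{equation}
c\le\omega_1,\omega_2,a_2\le C,\qquad c/\lambda\le a_1\le C.\label{eq:class}
\end{equation}
We define
\[
E_0=\min_\theta\inf\mathrm{spec}\,H_\theta,\quad
Q_\theta[f]=\langle f,(H_\theta-E_0)f\rangle\ge0 .
\]
The aim is to show that $E_0$ is an eigenvalue of $H_0$.

\emph{Step 1: an exact reduction to a chain.} We call the points $x=2\pi n$
sites. By (\ref{eq:class}), the potential in $H_\theta$ is at least
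$\frac12\lambda^2\omega_1^2\sin^2x+c\lambda(1-\cos x)^2$. On $(0,2\pi)$ with
Dirichlet conditions, the harmonic approximation \cite{Simon} gives the
lowest level in this potential as
$\lambda\min(3\omega_1/2,\ \omega_1/2+4c)+o(\lambda)$. The two values belong
to the half wells at the ends and to the well at $\pi$. The trial function
$e^{-\lambda\omega_1x^2/2}$ gives
$E_0\le\lambda\omega_1/2+C+C\nu/\lambda$. Hence $E_0\le\lambda\omega_1$, and
\begin{equation}
Q_\theta[f]\ge c\lambda\|f\|^2\quad\text{if $f$ vanishes at all sites.}
\label{eq:gap}
\end{equation}
So the inverse $R_\theta$ of $H_\theta-E_0$, with Dirichlet conditions at the
sites, has norm at most $C/\lambda$.

Let $u_\theta$ minimize $Q_\theta$ among the functions that equal 1 at $x=0$
and vanish at the other sites. It is unique, nonnegative and supported in
$[-2\pi,2\pi]$, and it solves $(H_\theta-E_0)u_\theta=0$ between the sites.
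Put
\begin{align*}
d(\theta)&=Q_\theta[u_\theta]=\tfrac12[u_\theta'(0^-)-u_\theta'(0^+)],\\
J(\theta)&=-\tfrac12u_\theta'(2\pi^-)>0,\qquad\theta_n=\theta+2\pi\beta n.
\end{align*}
Any $f\in H^1$ can be written as
$f=\sum_nz_nu_{\theta_n}(x-2\pi n)+f_D$, where $z_n=f(2\pi n)$ and $f_D$
vanishes at the sites. Integration by parts gives
\begin{gather}
Q_\theta[f]=\langle z,M_\theta z\rangle+Q_\theta[f_D],\label{eq:split}\\
(M_\theta z)_n=d(\theta_n)z_n-J(\theta_n)z_{n+1}-J(\theta_{n-1})z_{n-1}.
\nonumber
\end{gather}
Every finite section of $M_\theta$ is positive definite, because
$Q_\theta\ge0$ and no eigenfunction has compact support. Reflection of $x$
gives $d(-\theta)=d(\theta)$ and $J(-\theta)=J(\theta-2\pi\beta)$.

To bound $d$ and $J$ we allow $|\mathrm{Im}\,\theta|\le\lambda^{-2}$. This
changes the potential by $O(1)$, so the bound on $R_\theta$ persists. In each
cell $u_\theta=g-R_\theta(H_\theta-E_0)g$, where $g$ is the linear
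interpolation of the end values. Thus $\|u_\theta\|\le C\lambda$, and the
differential equation gives $|u_\theta|+|u_\theta'|\le C\lambda^3$.

On the barriers $\sin^2x\ge1/2$ the same equation gives
$(|u_\theta|^2)''\ge c\lambda^2|u_\theta|^2$. The maximum principle and
$|u_\theta''|\le C\lambda^2|u_\theta|$ then yield
\begin{equation}
|u_\theta|+|u_\theta'|\le e^{-c\lambda}\quad\text{where }\sin^2x\ge3/4.
\label{eq:barrier}
\end{equation}
Now $2J(\theta)$ is the Wronskian of $u_\theta(x)$ and
$u_{\theta_1}(x-2\pi)$, which we may evaluate at $x=\pi/2$. For a function of
$\theta$, write $[F]=|F|+|F'|+|F''|/2$, so that $[FG]\le[F][G]$. By Cauchy's
estimates there is a constant $\gamma>0$ such that, for all real $\theta$,
\begin{equation}
[J]\le Z^{-20},\quad[d]\le C\lambda^7\le Z/2,\quad Z=e^{\gamma\lambda}.
\label{eq:Z}
\end{equation}

\emph{Step 2: misaligned wells are detuned.} The function $xu_\theta$
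vanishes at all sites, and the equation for $u_\theta$ gives
$Q_\theta[xu_\theta]=\|u_\theta\|^2/2$. With (\ref{eq:gap}) this yields the
first of the bounds
\begin{equation}
\|xu_\theta\|^2\le\frac C\lambda\|u_\theta\|^2,\qquad
\|u_\theta\|^2\ge c\lambda^{-3}.\label{eq:width}
\end{equation}
The second follows from $u_\theta(0)=1$ and $|u_\theta'|\le C\lambda^3$.

Taylor expansion in $x$ gives
$w_2(\beta x+\theta)-w_2(\beta x)\ge c|\theta|^2-Cx^2$. Since
$d(0)\le Q_0[u_\theta]$, we obtain
\[
d(\theta)-d(0)\ge\nu\left(c|\theta|^2-C/\lambda\right)\|u_\theta\|^2.
\]
We use this for $|\theta|^2\ge C_1/\lambda$, with $C_1$ a large constant. For
smaller $|\theta|$ we differentiate twice, using
$\partial_\theta u_\theta=-\nu R_\theta w_2'u_\theta$:
\begin{align*}
d''&=\nu\langle u_\theta,w_2''u_\theta\rangle
-2\nu^2\langle w_2'u_\theta,R_\theta w_2'u_\theta\rangle\\
&\ge\nu\left(\omega_2^2-C/\lambda-C\nu/\lambda^2\right)\|u_\theta\|^2 .
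\end{align*}
Here we used (\ref{eq:width}), $|w_2'(y)|\le C|y|$ and
$w_2''(y)\ge\omega_2^2-Cy^2$. As $d'(0)=0$, the two ranges together give
$d(\theta)-d(0)\ge c\nu\lambda^{-3}|\theta|^2$. From now on let
$\nu\ge Z^{-1/2}$. For large $\lambda$ we then have
\begin{equation}
d(\theta)-d(0)\ge h|\theta|^2,\qquad h=8e^{2\Lambda}/Z.\label{eq:detune}
\end{equation}

\emph{Step 3: tunneling does not undo the detuning.} Let
$\delta_m=|2\pi\beta m|$, understood as the size of a phase, and let
$\zeta=e^{2\pi i\beta}$. Then $\delta_m\ge|1-\zeta^m|\ge e^{-\Lambda m}$. We
borrow from Hardy and Littlewood \cite{HL} the use of the formal identity
\[
\sum_{l\ge0}\frac{y^l}{\prod_{m=1}^l(1-\zeta^m)}
=\exp\sum_{m\ge1}\frac{y^m}{m(1-\zeta^m)} .
\]
It holds because both sides obey $F(\zeta y)=(1-y)F(y)$ and $F(0)=1$. The
coefficients on the right are bounded in modulus by those of
$\exp\sum_m(e^\Lambda y)^m/m=(1-e^\Lambda y)^{-1}$. Therefore
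\begin{equation}
\delta_1\delta_2\cdots\delta_l\ge e^{-\Lambda l}.\label{eq:HL}
\end{equation}

Let $I$ be a finite interval of sites, and let $n$ be a best aligned site,
that is, one minimizing $|\theta_n|$ on $I$. Let $S$ be the minimum of
$\langle z,M_\theta z\rangle$ over the vectors supported in $I$ with $z_n=1$,
and let $v$ be the minimizer. We translate so that $n=0$ and $I=[-a,b]$.

Denote by $P_l(\theta)$ the determinant of $M_\theta$ on $[1,l]$, with
$P_0=1$, and put
\[
T_l=\prod_{m=0}^{l-1}J(\theta_m),\qquad F_l=\frac{T_l^2}{P_{l-1}P_l}>0.
\]
From $P_l=d(\theta_l)P_{l-1}-J(\theta_{l-1})^2P_{l-2}$ one checks that
\begin{gather}
v_l=\frac{P_{l-1}}{T_l}\sum_{m=l}^bF_m\qquad(1\le l\le b),\label{eq:v}\\
S=d(\theta)-\sum_{l=1}^bF_l(\theta)-\sum_{l=1}^aF_l(-\theta).\label{eq:S}
\end{gather}
The left half of $v$ follows by reflection. At $\theta=0$, equation
(\ref{eq:S}) shows that
\[
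s=\inf_r\Big\{d(0)-2\sum_{l=1}^rF_l(0)\Big\}\ge0.
\]
We claim that for every $\theta$ and $I$,
\begin{equation}
S\ge s+\tfrac12h|\theta_n|^2,\qquad0<v_m\le Z^{-16|m-n|}\label{eq:claim}
\end{equation}
for all $m\in I$.

The proof is by induction on the number of sites. For one site the claim is
(\ref{eq:detune}). The determinant on an interval equals $S$ times the
determinants on the two sides of its best aligned site. Splitting repeatedly,
the induction hypothesis gives, for every $\theta'$ and $l\le\max(a,b)$,
\[
P_l(\theta')\ge\prod_{m=1}^l\tfrac12h|\theta'_m|^2 .
\]
Call $\theta'$ good up to $l$ if $|\theta_m'|\ge\delta_m/2$ for
$1\le m\le l$. For such a phase, (\ref{eq:HL}) and the choice of $h$ give
$P_l\ge Z^{-l}$, and likewise for $P_{l-1}$. The recurrence and (\ref{eq:Z})
give $[P_l]\le Z^l$. Thus $[1/P_l]\le[P_l]^2/P_l^3\le Z^{5l}$, and
\begin{equation}
[F_l]\le\xi^l,\qquad\xi=Z^{-30}.\label{eq:F}
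\end{equation}

Since site 0 is best aligned, $2|\theta_m|\ge|\theta_m|+|\theta|\ge
\delta_{|m|}$ on $I$. So $\theta$ is good up to $b$, and $-\theta$ is good up
to $a$. Equation (\ref{eq:v}) now gives
\[
v_l\le Z^l\sum_{m\ge l}Z^{-20(2m-l)+2m}\le Z^{-16l},
\]
which is the second half of the claim.

For the first half, let $r\ge0$ be the largest integer not exceeding
$\max(a,b)$ such that $\delta_m\ge2|\theta|$ for all $1\le m\le r$. Every
$\theta'$ with $|\theta'|\le|\theta|$ is then good up to $r$. For $l\le r$,
Taylor's theorem and (\ref{eq:F}) give
\[
F_l(\theta)+F_l(-\theta)\le2F_l(0)+2\xi^l|\theta|^2 .
\]
The linear terms have canceled, so tunneling to the left and to the right
together shift the level only at second order in $\theta$.

Terms with $l>r$ occur in (\ref{eq:S}) only if
$2|\theta|>\delta_{r+1}\ge e^{-\Lambda l}$. Each of them is then at most
$\xi^l\le4|\theta|^2(\xi e^{2\Lambda})^l$. If a term with $l\le r$ is absent
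from (\ref{eq:S}), subtracting it only lowers the result. Hence
\[
S\ge s+|\theta|^2\Big\{h-2\sum_{l\ge1}\xi^l
-8\sum_{l\ge1}(\xi e^{2\Lambda})^l\Big\}.
\]
For large $\lambda$ the subtracted terms total at most
$20\xi e^{2\Lambda}\le h/2$. This closes the induction.

Next we show that $s=0$. Split any finite interval at its best aligned site,
then split the two remaining parts in the same way, and continue. This
assigns a minimizer $v^{(n)}$ to every site. These vectors are mutually
orthogonal with respect to $M_\theta$. Indeed, $M_\theta v^{(n)}$ vanishes on
the two parts left by removing $n$, and distinct parts are separated by a
removed site. So the $v^{(n)}$ form a basis. For $z=\sum_ny_nv^{(n)}$, the
bounds (\ref{eq:claim}) give
\begin{equation}
\langle z,M_\theta z\rangle\ge s\|y\|^2,\qquad\|z\|\le2\|y\|.
\label{eq:coercive}
\end{equation}
If $s>0$, then (\ref{eq:coercive}), (\ref{eq:gap}) and (\ref{eq:split}) bound
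$H_\theta-E_0$ below by a positive constant for all $\theta$. This
contradicts the definition of $E_0$.

Now take $\theta=0$ and $I=[-b,b]$, and let $b\to\infty$. The minimizers
(\ref{eq:v}) converge to an even vector with $v_0=1$ and
$0<v_n\le Z^{-16|n|}$. It satisfies $(M_0v)_n=0$ for $n\ne0$, and
$(M_0v)_0=s=0$. Put
\begin{equation}
\varphi(x)\propto\sum_nv_n\,u_{2\pi\beta n}(x-2\pi n),\qquad\|\varphi\|=1.
\label{eq:phi}
\end{equation}
The jump of $\varphi'$ at site $n$ is proportional to $(M_0v)_n$, so it
vanishes. Therefore $H_0\varphi=E_0\varphi$ on the whole line. The bounds on
$v_n$ and $u_\theta$, together with (\ref{eq:width}), give (\ref{eq:decay})
with $\lambda$ in place of $\eta_1$.

\emph{Step 4: self-consistency.} For a small constant $\sigma>0$, consider
the box
\[
n_1,n_2,n_2'\in[1-\sigma,1],\qquad n_1'\in[1-\sigma,1-\sigma/\lambda].
\]
At $n_j=n_j'=1$, the numerators in (\ref{eq:coef}) are $-4\Delta_j$ and
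$4(2U_j-\Delta_j)$. In the borderline case $\Delta_1=2U_1$ we have
$D_1=|U_1|(1-n_1')\ge|U_1|\sigma/\lambda$ in the box. So (\ref{eq:red})
implies (\ref{eq:class}) throughout the box. For small $c_0$, the range
(\ref{eq:range}) meets both conditions on $\nu$.

Each point of the box thus defines a state (\ref{eq:phi}), and we map the
point to the averages $\langle\cos k_jx\rangle$ and
$\langle\cos2k_jx\rangle$ in that state. By (\ref{eq:decay}) these lie in
$[1-C/\lambda,1]$. Moreover,
\[
\tfrac12\le\langle\cos x\rangle=-2\!\int\!\varphi\varphi'\sin x\,dx
\le2\|\varphi\sin x\|\sqrt{2E_0},
\]
so $1-\langle\cos2x\rangle\ge1/(16\omega_1\lambda)\ge\sigma/\lambda$ for
small $\sigma$. The box is therefore mapped into itself.

The map is also continuous. Along a convergent sequence of points, the states
are bounded in $H^2$ and decay uniformly, so they are precompact in $L^2$.
Any limit is a normalized nonnegative eigenfunction at the limiting $E_0$,
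and it is unique because eigenvalues on the line are simple. Brouwer's
theorem now gives a fixed point. With the steady fields of section
\ref{sec:model}, it solves (\ref{eq:cav}) and (\ref{eq:atom}). This proves
(II).

\section{Dynamics\label{sec:dyn}}

In this section we take $\Delta_j<0$ and $U_j=0$, as in the variational
treatment of reference \cite{Qin2020}. We do not eliminate the cavity fields.
Put $B_j=-2\eta_j(\alpha_{j+}+\alpha_{j-}^*)$, so that
$\mathcal V_j=-\mathrm{Re}(B_je^{ik_jx})$. Eliminating
$\alpha_{j+}-\alpha_{j-}^*$ from (\ref{eq:cav}) leaves a damped oscillator,
\begin{gather}
K_j(\ddot B_j+2\kappa_j\dot B_j)+B_j/G_j=N_{j,1},\label{eq:osc}\\
K_j=\frac1{4|\Delta_j|\eta_j^2},\qquad
G_j=\frac{4|\Delta_j|\eta_j^2}{\Delta_j^2+\kappa_j^2}.\nonumber
\end{gather}
Write $B_j=A_je^{-ik_jX_j}$ with $A_j\ge0$, and define
\begin{align}
\mathcal E=\tfrac12\|\partial_x\psi\|^2+\sum_j\Big\{&
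A_j\langle1-\cos k_j(x-X_j)\rangle\nonumber\\
&+\frac{(A_j-G_j)^2}{2G_j}+\frac{K_j}2|\dot B_j|^2\Big\}.\label{eq:energy}
\end{align}
All the terms are nonnegative. Equations (\ref{eq:atom}) and (\ref{eq:osc})
give
\begin{equation}
\dot{\mathcal E}=-2\sum_j\kappa_jK_j|\dot B_j|^2 .\label{eq:lyap}
\end{equation}

The force on the atoms is $\sum_jk_j\mathrm{Im}(B_j^*N_{j,1})$. Inserting
(\ref{eq:osc}), we find that their momentum obeys
\[
\frac d{dt}\Big\{\langle\hat p\rangle+\sum_jm_j\dot X_j\Big\}
=-2\sum_j\kappa_jm_j\dot X_j,
\]
with $m_j=K_jk_j^2A_j^2$. This is an exact form of the friction discussed in
references \cite{Gietka,Qin2020}.

Equation (\ref{eq:lyap}) lets us extend the periodic case of (I) to moving
and breathing packets. For a fixed length $L$, let
$W[\psi]=\sup_y\int_y^{y+L}|\psi|^2dx$ be the largest fraction of the atoms
in any window of that length.

\emph{(III) With one pump or rational $\beta$, at any pumping strength, every
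solution with finite $\mathcal E$ spreads:}
\[
\lim_{T\to\infty}\frac1T\int_0^TW[\psi(t)]\,dt=0.
\]

To prove this, first freeze $B=(B_1,B_2)$ and call the Hamiltonian $H_B$. Its
potential is smooth and periodic, so Cuccagna's theorem \cite{Cuccagna} gives
$\|e^{-itH_B}\|_{L^1\to L^\infty}\le C_B|t|^{-1/3}$ for $|t|\ge1$. For any
moving window $y(t)$, consider the map
$\mathcal K:f\mapsto1_{[y(t),y(t)+L]}e^{-itH_B}f$ into
$L^2([0,T]\times\mathbb R)$. The kernel of $\mathcal{KK}^*$ has norm at most
1, and at most $C_BL|t-t'|^{-1/3}$ for $|t-t'|\ge1$. Hence
$\|\mathcal K\|^2=O(T^{2/3})$, uniformly in $y(t)$. Given $\epsilon>0$, there
is thus a time $T_B$ such that $W[e^{-itH_B}f]$ averages to less than
$\epsilon$ on $[0,T_B]$ for every normalized $f$.

By Duhamel's formula the same holds, with $2\epsilon$, for time-dependent
fields that stay in a small neighborhood of $B$. Equations (\ref{eq:energy})
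and (\ref{eq:lyap}) confine $B(t)$ to a compact set, which finitely many of
these neighborhoods cover. They also give $\int_0^\infty|\dot B|^2dt<\infty$,
so the change of $B$ over any fixed duration tends to zero. Every late time
therefore starts an interval, with one of finitely many lengths, on which $W$
averages to less than $2\epsilon$. Joining these intervals proves (III).

We now turn to two pumps in the range (\ref{eq:range}). The instantaneous
lattice, shifted by $X_1$, is that of $H_\theta$ with
$w_1=(A_1/\lambda^2)(1-\cos y)$, $w_2=1-\cos y$ and $\nu=A_2$. Thus
\begin{gather}
\mathcal E=Q_\theta[\psi(\cdot+X_1)]+\Phi(A)+\sum_j\frac{K_j}2|\dot B_j|^2,
\label{eq:three}\\
\Phi(A)=E_0(A)+\sum_j\frac{(A_j-G_j)^2}{2G_j}.\nonumber
\end{gather}
Let $\varepsilon=\mathcal E(0)-\min\Phi\ge0$ be the initial excess energy.
We measure the trapped fraction by
$\mathcal P(t)=\int\chi(x-X_1)|\psi|^2dx$. Here $0\le\chi\le1$ is smooth,
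equals 1 for $|x|\le\pi/3$, and vanishes for $|x|\ge2\pi/3$.

\emph{(IV) If $\varepsilon\le1$, then for all $t\ge0$}
\begin{equation}
|\mathcal P(t)-\mathcal P(0)|\le
C\left(\varepsilon+\sqrt\varepsilon\,e^{-c\eta_1}\right)t.\label{eq:leak}
\end{equation}
\emph{Under (\ref{eq:arith}), there is a self-trapped state obeying
(\ref{eq:decay}) with $\varepsilon=0$. If instead $\beta=p/q$ in lowest terms
and (\ref{eq:arith}) holds for $m<q$, there is a packet with
$\mathcal P(0)\ge1-C/\eta_1$ and $\varepsilon\le e^{-cq\eta_1}$.}

The state with $\varepsilon=0$ is a global minimum of $\mathcal E$. A
perturbation of size $\delta$ in the fields and in the $H^1$ norm of the
normalized $\psi$ has $\varepsilon=O(\delta^2)$. Its trapping time therefore
diverges at least as $1/\delta$. The rational case matters because the modes
of a real ring are commensurate. For ratios of successive Fibonacci numbers,
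for example, one $\Lambda$ and one threshold serve all $q$. The trapping time
is then at least of order $e^{cq\eta_1}$.

To derive (\ref{eq:leak}), note that $\Phi(A(t))\le\Phi(G)+1\le C\lambda$.
Hence $(A_j-G_j)^2\le C\lambda G_j$. So $A_1$ is of order $\lambda^2$ and
$A_2\le2G_2+C\lambda$, and step 1 applies at all times. Equations
(\ref{eq:lyap}) and (\ref{eq:three}) give $Q_\theta\le\varepsilon$ and
$|\dot X_1|\le|\dot B_1|/A_1\le C\sqrt\varepsilon$.

We measure $x$ from $X_1$ and write
$\mathcal J=\mathrm{Im}(\psi^*\partial_x\psi)$. For every real $\tau$,
\[
0\le Q_\theta[e^{i\tau\chi}\psi]=Q_\theta[\psi]
+\tau\!\int\!\chi'\mathcal J\,dx+\frac{\tau^2}2\|\chi'\psi\|^2 .
\]
Thus $|\int\chi'\mathcal J\,dx|\le\sqrt{2\varepsilon}\,\|\chi'\psi\|$, and
the continuity equation gives
\[
|\dot{\mathcal P}|=\Big|\int\chi'\,(\mathcal J-\dot X_1|\psi|^2)\,dx\Big|
\le C\sqrt\varepsilon\,\|\chi'\psi\| .
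\]
In the decomposition (\ref{eq:split}), the bound (\ref{eq:gap}) gives
$\|\psi_D\|\le C\sqrt\varepsilon$. The rest of $\psi$ is exponentially small
on the support of $\chi'$, by (\ref{eq:barrier}) and
$|z_n|^2\le\|\partial_x\psi\|\le C\sqrt\lambda$. This proves
(\ref{eq:leak}).

For $\beta=p/q$, the identity behind (\ref{eq:HL}) holds up to order
$y^{q-1}$. The induction of step 3 is then unchanged for $a,b<q$, with $s$
defined by the infimum over $r<q$. In the basis leading to
(\ref{eq:coercive}), first remove a progression $n_0+q\mathbb Z$ of best
aligned sites. Assign to each of them the minimizer on $[n-q+1,n+q-1]$, and
split the remaining blocks as before. The only nonzero cross terms join
neighbors in the progression, and they are at most
$Z^{-20}Z^{-16(q-1)}\le Z^{-16q}$. So (\ref{eq:coercive}) holds with
$s-2Z^{-16q}$ in place of $s$, which forces $s\le2Z^{-16q}$. The state
(\ref{eq:phi}), built from the minimizer on $|n|<q$, then obeys
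(\ref{eq:decay}) and has $Q_0[\varphi]\le C\lambda^3Z^{-16q}$.

It remains to check that a minimizer of $\Phi$ has $A_2\ge\nu_0=Z^{-1/2}$, so
that step 3 applies to it. For either kind of $\beta$, we use the state
$\varphi$ belonging to $(A_1,\nu_0)$ as a trial function. This gives
$E_0(A_1,G_2)\le E_0(A_1,0)+3\nu_0+CG_2/\lambda$. Since $E_0$ increases with
$A_2$, for $A_2\le\nu_0$ we have
\[
\Phi(A_1,A_2)-\Phi(A_1,G_2)\ge\frac{(G_2-\nu_0)^2}{2G_2}-3\nu_0
-\frac{CG_2}\lambda .
\]
This is positive, because $G_2\ge20\nu_0$ in the range (\ref{eq:range}) for
small $c_0$.

Finally, take a minimizer $A$, its state $\varphi$, and the fields $B_j=A_j$,
$\dot B_j=0$. Then $\varepsilon=Q_0[\varphi]$, which settles the rational
case. Under (\ref{eq:arith}) we get $\varepsilon=0$, so $\mathcal E$ cannot
decrease. By (\ref{eq:lyap}) the fields stay constant, and the state is
self-trapped. This completes the proof of (IV).

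\section{Comparison to Earlier Theories\label{sec:comp}}

Statements (I) and (III) are consistent with the long-lived packets of
reference \cite{Qin2020}. A Gaussian trial function describes one well and
leaves out the tunneling. In a deep lattice $-A\cos x$ the lowest band has
the width $16\pi^{-1/2}A^{3/4}e^{-8\sqrt A}$ \cite{Bloch}, so the spreading
soon becomes too slow to see. In the single-band approximation, the
Aubry-Andr\'e transition \cite{AA} occurs when the second lattice is
comparable to this width. That estimate is not used in our proofs, but it
explains why an exponentially weak second pump is enough.

Localization in a prescribed quasiperiodic potential is well established.
Fr\"ohlich, Spencer and Wittwer \cite{FSW} proved it at low energy for two
deep cosine lattices, with a Diophantine ratio and almost every relative
phase. Bjerkl\"ov \cite{Bjerklov} treated the bottom of the spectrum at large
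coupling for Diophantine ratios. For the discrete Aubry-Andr\'e model, ratios
with exponentially good rational approximations are also covered
\cite{JL,Liu}. In the cavity the atoms choose the lattice themselves, so a
statement about almost every phase cannot be applied. We need the ground
state at the single phase $\theta=0$, uniformly over a whole box of lattice
shapes. Steps 1 to 3 supply this in the continuum, down to exponentially
small $\nu$ and under the optimal condition (\ref{eq:arith}).

\section{Summary\label{sec:sum}}

The self-trapping of a BEC in a ring cavity is always temporary in the sense
that one pump supports no localized steady state. A weak second pump makes it
permanent. For red-detuned pumps, exact self-trapped states exist at suitable
pumping strengths if and only if the wave-number ratio satisfies
(\ref{eq:arith}) for some $\Lambda$. Without the dispersive shift, we also
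proved that every packet spreads under one pump, and we bounded the escape
rate under two.

The results concern the mean-field equations on an infinite line. We have not
evaluated the constants $c_0$ and $\eta_*$. The bound (\ref{eq:leak}) gives a
diverging trapping time for perturbed states, and their stability for all
times remains open.

\end{document}
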